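# A priori bounds for the fractional Lane–Emden equation in Lipschitz and Hölder domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Gidas–Spruck a priori estimate for the fractional Laplacian $(-\Delta)^s$ in every bounded Lipschitz domain, for all $s\in(0,1)$ and all subcritical exponents $1<p<\frac{n+2s}{n-2s}$. For the pure power, the estimate is local and holds for Hölder boundaries of any order $\gamma>1/2$. Consequently the equation has no positive Dirichlet solution above a Lipschitz graph, or above a uniformly $\gamma$-Hölder graph. No global boundedness, decay, monotonicity or finite energy is assumed. The results extend to anisotropic stable operators whenever the Liouville theorem holds in the whole space.

## 1. Introduction

Let $n\ge2$, $s\in(0,1)$, and let $D\subset\mathbb R^n$ be a bounded open set. We say that the Dirichlet problem
$$(-\Delta)^su=f(x,u)\ \text{ in }D,\qquad u=0\ \text{ in }\mathbb R^n\setminus D \tag{1.1}$$
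has an *a priori bound* if its bounded non-negative solutions form a bounded subset of $L^\infty$. Such a bound gives compactness of the solution set and makes degree theory applicable. When $f(x,u)$ grows like $u^p$, the natural range of exponents is
$$1<p<p_S:=\frac{n+2s}{n-2s}.$$

This paper establishes the bound in this whole range for every Lipschitz domain, with no restriction on the Lipschitz constant.

For the Laplacian in smooth domains, a priori bounds are due to Brezis and Turner [4], de Figueiredo, Lions and Nussbaum [13], and Gidas and Spruck [17]. The last authors reduced the problem, by blow-up, to Liouville theorems in the whole space and in a half-space. See [14] for the history of the half-space problem and [21] for local versions of the estimate. In Lipschitz domains, McKenna and Reichel [20] obtained bounds below an exponent that depends on the domain.

For $(-\Delta)^s$, the subcritical Liouville theorem in $\mathbb R^n$ is known [11, 19]. Half-spaces are treated in [8, 16, 22]; see also [9] for recent monotonicity results. A priori bounds in smooth domains were obtained in [1, 10]. The closest results for non-smooth sets use Kelvin transforms. Fall and Weth [16] treated sets that are star-shaped with respect to infinity. Dai and Qin [12] treated radially convex sets, and deduced a priori bounds when the boundary blows up to cones.

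A blow-up of a general Lipschitz domain is the region above a Lipschitz graph. It need not be a cone or lie in a half-space, and it need not admit any reflection or inversion to start the moving plane or moving sphere method. The translation identity of Esteban and Lions [15] needs finite energy, which a blow-up limit need not have. The fractional Pohozaev identity [23] also needs a smooth boundary. To our knowledge, both the Liouville theorem above a general Lipschitz graph and the full subcritical bound for (1.1) in Lipschitz domains were open.

Here is the setting. Let $a$ be a positive, even, Lipschitz function on the unit sphere. Put $J(z)=a(z/|z|)|z|^{-n-2s}$ and
$$Lu(x)=\mathrm{p.v.}\!\int (u(x)-u(y))J(x-y)\,dy,$$
$$\mathcal E(u,v)=\tfrac12\iint (u(x)-u(y))(v(x)-v(y))J(x-y)\,dx\,dy .$$
A suitable constant $a$ gives $L=(-\Delta)^s$. For an open set $U$, let $H_0(U)$ consist of the functions in $H^s(\mathbb R^n)$ that vanish a.e. outside $U$. For $u\ge0$, put
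$$T(u;z,r)=r^{2s}\int_{\mathbb R^n}\frac{u(y)\,dy}{(r+|y-z|)^{n+2s}},\qquad T(u)=T(u;0,1).$$

**Definition 1.1.** Let $\Omega$ and $B$ be open sets and $g\in L^\infty_{\rm loc}(B)$. We say that $u$ *solves $Lu=g$ in $(\Omega,B)$* if:

1. $u\ge0$ on $\mathbb R^n$, $T(u)<\infty$, and $u\in H^s_{\rm loc}(B)\cap L^\infty_{\rm loc}(B)$;
2. $u=0$ a.e. in $B\setminus\Omega$;
3. $\mathcal E(u,\phi)=\int g\phi$ for every $\phi\in H_0(\Omega)$ with compact support in $B$.

For the sets in our theorems, this includes classical solutions that are continuous up to the boundary; see Remark 2.4.

**Definition 1.2.** Let $0<\gamma\le1$ and $M\ge1$. A *$(\gamma,M)$-epigraph* is a set $\Omega=\{x_n>\varphi(x')\}$, where $\varphi:\mathbb R^{n-1}\to\mathbb R$ satisfies
$$|\varphi(x')-\varphi(y')|\le M|x'-y'|^\gamma\quad\text{whenever }|x'-y'|\le1 .$$

**Definition 1.3.** Condition $\mathbf{(L)}_p$ holds if $0$ is the only bounded non-negative solution of $Lu=u^p$ in $\mathbb R^n$.

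Our main result says that the boundary creates no obstruction beyond $\mathbf{(L)}_p$.

**Theorem 1.4.** *Let $1<p<p_S$ and assume $\mathbf{(L)}_p$. Let $\gamma\in(1/2,1]$ and $M\ge1$. There is $C=C(n,s,a,p,\gamma,M)$ with the following property. If $\Omega$ is a $(\gamma,M)$-epigraph with $0\in\overline\Omega$, and $u$ solves $Lu=u^p$ in $(\Omega,B_2)$, then*
$$u\le C\quad\text{a.e. in }B_{1/2}.$$

**Corollary 1.5.** *Let $1<p<p_S$, assume $\mathbf{(L)}_p$, and let $\gamma\in(1/2,1]$. If $\Omega$ is a $(\gamma,M)$-epigraph and $u$ solves $Lu=u^p$ in $(\Omega,\mathbb R^n)$, then $u=0$.*

A bounded open set is a *$C^{0,\gamma}$ domain* if, near each boundary point, it coincides after a rotation with a $(\gamma,M)$-epigraph. It is a *Lipschitz domain* if $\gamma=1$.

**Corollary 1.6.** *Let $1<p<p_S$ and assume $\mathbf{(L)}_p$.*

*(a) If $D$ is a bounded $C^{0,\gamma}$ domain with $\gamma>1/2$, then the solutions of $Lu=u^p$ in $(D,\mathbb R^n)$ are uniformly bounded.*

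*(b) Let $D$ be a bounded Lipschitz domain. Let $f:\overline D\times[0,\infty)\to\mathbb R$ be continuous, and suppose that $f(x,t)/t^p$ converges uniformly, as $t\to\infty$, to a positive function on $\overline D$. Then the solutions of $Lu=f(x,u)+\lambda$ in $(D,\mathbb R^n)$ are uniformly bounded for $\lambda$ in any bounded set.*

By [11], a non-negative $u\in C^{1,1}_{\rm loc}$ with $T(u)<\infty$ that solves $(-\Delta)^su=u^p$ in $\mathbb R^n$ is zero when $1<p<p_S$. A nonzero bounded weak solution is positive by Lemma 2.2(a) below, and hence smooth by interior regularity. So $\mathbf{(L)}_p$ holds in this case.

**Corollary 1.7.** *For $L=(-\Delta)^s$, the conclusions of Theorem 1.4 and Corollaries 1.5 and 1.6 hold for all $n\ge2$, $s\in(0,1)$ and $1<p<p_S$.*

**Remark 1.8.** Condition $\mathbf{(L)}_p$ is necessary for Theorem 1.4, as one sees by rescaling an entire solution and taking $\Omega\supset B_2$. In particular, the theorem fails for $(-\Delta)^s$ at $p=p_S$. We make no claim for $\gamma\le1/2$.

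The proof estimates from both sides the pairing of the distribution $u^p-Lu$, which lives on $\Omega^c$, with a small vertical translate of $u$. Translation invariance bounds this pairing above by the local energy. For the lower bound we slide a small ball near a concentration point and follow the torsional rigidity of its intersection with $\Omega$. A concentration at scale $\rho$ contributes its own energy multiplied by $\rho^{1/\gamma-2}$, and this factor is large when $\gamma>1/2$.

Three ingredients come from earlier work. One-sided translations were used for linear regularity by Savaré [25] and by Borthagaray and Nochetto [3]. Bounding a solution below by its tail times the torsion function is one half of the factorization behind the uniform boundary Harnack principles of Bogdan, Kulczycki and Kwaśnicki [2] and of Cao and Chen [7]. Concentration points are selected by the doubling argument of Poláčik, Quittner and Souplet [21]. We prove the versions we need.

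Section 2 collects local estimates. Section 3 contains the two translation estimates and the proofs of the main results. Section 4 gives examples.

**Notation.** We write $B_r=B(0,r)$, $\mathcal E(v)=\mathcal E(v,v)$ and $v^h(x)=v(x+he_n)$. We put
$$\theta=\frac{2s}{p-1},\qquad \alpha=\theta(p+1)-n=2\theta+2s-n .$$
Thus $\alpha>0$ exactly when $p<p_S$. The equation $Lu=u^p$ is invariant under $u\mapsto\rho^\theta u(y+\rho\,\cdot)$. Suprema and infima of solutions are essential ones. The constants $c,C>0$ do not depend on the solution.

## 2. Local estimates and implications of $\mathbf{(L)}_p$

The open sets in Lemmas 2.1–2.3 and 2.5 are arbitrary.

**Lemma 2.1.** *If $u$ solves $Lu=g$ in $(\Omega,B)$, then $Lu\le g1_{\{u>0\}}$ in $B$, in the sense of distributions. Local boundedness of $u$ is not needed here.*

*Proof.* Let $0\le\zeta\in C_c^\infty(B)$ and $\beta_\varepsilon(t)=\min(t/\varepsilon,1)$. If $u(x)\ge u(y)$, then
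$$\zeta(x)\beta_\varepsilon(u(x))-\zeta(y)\beta_\varepsilon(u(y))\ge(\zeta(x)-\zeta(y))\,\beta_\varepsilon(u(x)).$$
Test the equation with $\zeta\beta_\varepsilon(u)$ and let $\varepsilon\to0$. Dominated convergence gives $\mathcal E(u,\zeta)\le\int_{\{u>0\}}g\zeta$. ∎

For a solution of $Lu=u^p$ in $(\Omega,B)$, and $\phi\in H^s$ with compact support in $B$, define
$$\langle\mu,\phi\rangle=\int u^p\phi-\mathcal E(u,\phi).$$
By Lemma 2.1 and mollification,
$$\langle\mu,\phi\rangle\ge0\ \text{ if }\phi\ge0,\qquad \langle\mu,\phi\rangle=0\ \text{ if }\phi\in H_0(\Omega). \tag{2.1}$$
We will also use the algebraic identity, for $\eta\in C_c^\infty(B)$,
$$\mathcal E(\eta u)=\mathcal E(u,\eta^2u)+\tfrac12\iint u(x)u(y)(\eta(x)-\eta(y))^2J(x-y)\,dx\,dy. \tag{2.2}$$

Parts (a) and (b) of the next lemma are the two halves of the non-local Harnack inequality; compare [6, 24].

**Lemma 2.2.** *Let $u\ge0$ and $T(u)<\infty$. The differential inequalities below are assumed in $B(z,2r)$, in the sense of distributions.*

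*(a) If $Lu\ge0$, then $T(u;z,r)\le C\inf_{B(z,r)}u$.*

*(b) If $Lu\le b$ for a constant $b\ge0$, then $\sup_{B(z,r)}u\le C\big(T(u;z,r)+r^{2s}b\big)$.*

*(c) If $Lu\ge u^p$, then $T(u;z,r)\le Cr^{-\theta}$ and $\int_{B(z,r)}u^p\le Cr^{n-2s-\theta}$.*

*Proof.* By scaling, take $z=0$ and $r=1$. In (a) and (b), we mollify and add a small constant. So we may assume that $u$ is smooth and positive, and that the inequality holds pointwise in $\overline B_{3/2}$.

(a) Take $0\le\zeta\in C_c^\infty(B_{3/2})$ with $\zeta=1$ on $B_1$. Let $t$ be maximal with $u\ge t\zeta$. At a contact point $x_0$,
$$0\le Lu(x_0)=tL\zeta(x_0)-\int(u-t\zeta)(y)J(x_0-y)\,dy\le Ct-cT(u).$$
Since $t\le\inf_{B_1}u$, (a) follows.

(b) Let $x_0$ maximize $u(x)(9/4-|x|^2)^n$ over $\overline B_{3/2}$, and put $d=3/2-|x_0|$. In $B(x_0,d/2)$, the function $u$ is touched from above at $x_0$ by a function whose Hessian is bounded by $Cu(x_0)d^{-2}$. Split the integral defining $Lu(x_0)$ at radius $t=\varepsilon d$. This gives
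$$b\ge (c-C\varepsilon^2)\,t^{-2s}u(x_0)-Ct^{-n-2s}T(u).$$
Fixing $\varepsilon$ small, we get $d^nu(x_0)\le C(T(u)+b)$, which proves (b).

(c) Let $I=\inf_{B_1}u$. Testing with the function $\zeta$ from (a), we obtain
$$|B_1|I^p\le\int_{B_1}u^p\le\int uL\zeta\le CT(u)\le CI .$$
Hence $I\le C$, and both claims follow. ∎

**Lemma 2.3.** *Fix $A\ge1$. Suppose that $k\ge20$, that $u$ solves $Lu=g$ in $(\Omega,B_k)$, and that*
$$u\le A\ \text{ and }\ |g|\le A\ \text{ in }B_k,\qquad T(u)\le A,\qquad \sup_{B_2}u\ge A^{-1}. \tag{2.3}$$

*(a) There are $c_0>0$ and $r_0\in(0,1/10)$, depending only on $A$ and $L$, such that*
$$\int_{B_4\setminus B(x,3r_0)}u\ge c_0\quad\text{for every }x\in\mathbb R^n .$$

*(b) Let $u_k$ be such functions, with $k\to\infty$ and with varying $\Omega$ and $g$. A subsequence converges, weakly in $H^s_{\rm loc}$ and a.e., to a bounded function $u\ne0$. Moreover, there is a constant $b\ge0$ such that*
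$$\mathcal E(u_k,\phi_k)\to\mathcal E(u,\phi)-b\int\phi$$
*whenever $\phi_k\to\phi$ in $H^s$ with supports in a fixed ball. If the $u_k$ are uniformly bounded on $\mathbb R^n$, then $b=0$.*

*Proof.* (a) Lemma 2.1 gives $Lu\le A$ in $B_k$. For $z\in B_2$ and $r<1$ we have $T(u;z,r)\le r^{-n}\int_{B_4}u+CAr^{2s}$. Lemma 2.2(b) therefore yields
$$A^{-1}\le Cr^{-n}\int_{B_4}u+CAr^{2s}.$$
Taking $r$ small gives $\int_{B_4}u\ge2c_0$. Now choose $r_0$ with $A|B_{3r_0}|\le c_0$.

(b) By (2.2), the sequence is bounded in $H^s_{\rm loc}$. This gives the convergent subsequence, and $u\ne0$ by (a).

For integers $R$, take cutoffs $0\le\zeta_R\le1$ equal to $1$ on $B_R$ and supported in $B_{2R}$. On a fixed ball and for large $R$,
$$L\big((1-\zeta_R)u_k\big)=-\int(1-\zeta_R)u_kJ\,dy+O(1/R),$$
uniformly in $k$. Here we used $|\nabla J(y)|\le C|y|^{-n-2s-1}$ and $T(u_k)\le A$. After passing to subsequences, let
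$$b=\lim_{R\to\infty}\lim_{k\to\infty}\int(1-\zeta_R)u_kJ\,dy .$$
Since $\zeta_Ru_k\rightharpoonup\zeta_Ru$ in $H^s$, the assertions follow by letting $k\to\infty$ and then $R\to\infty$. ∎

**Remark 2.4.** Let $\Omega$ be locally the region above a continuous graph. By a partition of unity, upward translation and mollification, it suffices in Definition 1.1 to test with $C_c^\infty(\Omega\cap B)$.

If $u$ is continuous in $B$ and solves the equation in distributions, the condition $u\in H^s_{\rm loc}(B)$ is automatic. Indeed, let $u_\varepsilon$ be a mollification and $V=(u_\varepsilon-\delta)^+$. For small $\varepsilon$, the mollified equation holds on the support of $\eta V$. Also $\mathcal E(V,\eta^2V)\le\mathcal E(u_\varepsilon,\eta^2V)$. So (2.2) bounds $\mathcal E(\eta V)$ uniformly as $\varepsilon\to0$ and then $\delta\to0$.

For a bounded open set $U$, the *torsion function* $w_U\in H_0(U)$ is defined by $\mathcal E(w_U,\phi)=\int\phi$ for all $\phi\in H_0(U)$. It is non-negative. The *torsional rigidity* is
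$$\mathcal T(U)=\int w_U=\mathcal E(w_U)=\max_{\phi\in H_0(U)}\Big(2\int\phi-\mathcal E(\phi)\Big). \tag{2.4}$$
For $U'\subset U$ we have
$$\mathcal E(w_U,w_{U'})=\mathcal T(U'),\qquad \mathcal E(w_U-w_{U'})=\mathcal T(U)-\mathcal T(U'). \tag{2.5}$$
Define
$$\Phi_\Omega(x,r)=r^{-n-2s}\,\mathcal T(\Omega\cap B(x,r))=\mathcal T\big(\{\xi\in B_1:\ x+r\xi\in\Omega\}\big). \tag{2.6}$$

The next lemma shows that $\Phi_\Omega$ cannot be almost constant near a concentration point.

**Lemma 2.5.** *Assume $\mathbf{(L)}_p$ and fix $A\ge1$. There is $k>\max(20,1/r_0)$ with the following property. If $u$ solves $Lu=u^p$ in $(\Omega,B_k)$ and satisfies (2.3), then the oscillation of $\Phi_\Omega$ on*
$$\Gamma_k=\{(x,r):\ |x|\le k/4,\ \ 1/k\le r\le r_0\}$$
*is greater than $1/k$.*

*Proof.* Otherwise there are counterexamples $(u_k,\Omega_k)$ with $k\to\infty$. After passing to a subsequence, there is a constant $c_*\in[0,\mathcal T(B_1)]$ such that
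$$\sup_{\Gamma_k}|\Phi_{\Omega_k}-c_*|\to0 .$$
Let $u$ and $b$ be given by Lemma 2.3(b).

(i) We claim that $c_*>0$. Since $u\ne0$, there are a point $x$ and a function $0\le\zeta\in C_c^\infty(B(x,r_0))$ with $\int\zeta u>0$. By (2.4),
$$\mathcal T(\Omega_k\cap B(x,r_0))\ge\Big(\int\zeta u_k\Big)^2\Big/\mathcal E(\zeta u_k).$$
The right side is bounded away from zero.

(ii) We claim that $c_*=\mathcal T(B_1)$. Let $R=kr_0$, and let $w$ be the torsion function of $(k\Omega_k)\cap B_R$. By (i), $\int w=\mathcal E(w)\ge cR^{n+2s}$. The Cauchy–Schwarz inequality gives $\int w^2\ge cR^{2s}\mathcal E(w)$.

Cover $B_R$ by unit balls with centers in $B_R$ and bounded overlap. On one of them, say $B(z_k,1)$, the function $w$ is nonzero and
$$[w]^2_{H^s(B(z_k,1))}\le CR^{-2s}\int_{B(z_k,1)}w^2 .$$
Let $\widetilde w_k$ be the positive multiple of $w(z_k+\cdot)$ with mean square $1$ on $B_1$. By the Poincaré inequality, $\widetilde w_k\to1$ in $H^s(B_1)$. For $\zeta\in C_c^\infty(B_1)$, we use $\zeta\widetilde w_k$ in (2.4) and obtain
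$$c_*=\lim_k\Phi_{\Omega_k}(z_k/k,1/k)\ge2\int\zeta-\mathcal E(\zeta).$$
Taking the supremum over $\zeta$ proves the claim.

(iii) Fix $x\in\mathbb R^n$ and put $B=B(x,r_0)$. By (ii) and (2.5), $w_{\Omega_k\cap B}\to w_B$ in $H^s$. By Lemma 2.2(a), $w_B\ge c_1>0$ on $B(x,r_0/2)$. For $\zeta\in C_c^\infty(B(x,r_0/2))$, the functions
$$\phi_k=\zeta\min(w_{\Omega_k\cap B}/c_1,\,1)$$
belong to $H_0(\Omega_k)$. They converge to $\zeta$ in $H^s$, because truncation is continuous in $H^s$. Testing the equation with $\phi_k$ gives $\mathcal E(u,\zeta)=\int(u^p+b)\zeta$.

Since $x$ is arbitrary, $Lu=u^p+b$ in $\mathbb R^n$. As $u$ is bounded, testing with a cutoff at scale $R$ gives $bR^n\le CR^{n-2s}$. Hence $b=0$, and $u\neq0$ contradicts $\mathbf{(L)}_p$. ∎

## 3. A priori bounds

### 3.1. A translation argument

We first bound $u$ and $\mu$ from below in terms of torsion. No regularity of $\Omega$ is used in this lemma.

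**Lemma 3.1.** *Let $u$ solve $Lu=u^p$ in $(\Omega,B(x,4r))$. Put $B=B(x,r)$ and $U'=\Omega\cap B$. Suppose that $m\ge0$ satisfies*
$$\int_{|y-x|>3r}u(y)J(\xi-y)\,dy\ge m\quad\text{for all }\xi\in B .$$
*Then $u\ge m\,w_{U'}$. Moreover, for every open set $U$ with $U'\subset U\subset B$,*
$$\langle\mu,w_U\rangle\ge m\big(\mathcal T(U)-\mathcal T(U')\big).$$

*Proof.* Take a cutoff $0\le\zeta\le1$ equal to $1$ on $B(x,2r)$ and supported in $B(x,3r)$. The function
$$q(\xi)=\int(1-\zeta(y))u(y)J(\xi-y)\,dy$$
is bounded on $B$ and satisfies $q\ge m$ there. In $B$ we have $L(\zeta u)=u^p+q-\mu$.

Put $V=\zeta u-mw_{U'}\in H^s$. Against test functions in $H_0(U')$,
$$LV=u^p+q-m\ge0 .$$
Also $V\ge0$ outside $U'$. Testing with $V^-$ gives $V\ge0$, which proves the first claim.

Since $V=0$ in $B\setminus\Omega$, Lemma 2.1 gives $LV\le u^p+q-m$ in all of $B$. Equivalently,
$$\mu\ge m(1-Lw_{U'})\quad\text{in }B .$$
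By dilation and mollification, $w_U$ is an $H^s$ limit of non-negative functions in $C_c^\infty(B)$. We may therefore test this inequality with $w_U$, and (2.5) gives the second claim. ∎

For the rest of this section, except in the proofs of the corollaries, $\Omega$ and $u$ are as in Theorem 1.4. We have $\Omega+he_n\subset\Omega$ for $h\ge0$. With $\omega(\ell)=(\ell/2M)^{1/\gamma}$ we also have, for $0<\ell\le1$,
$$\xi\in\Omega,\quad |e|\le\omega(\ell)\quad\Longrightarrow\quad \xi+\ell e_n+e\in\Omega. \tag{3.1}$$
In particular $B(e_n,\omega(1))\subset\Omega\cap B_2$. Lemma 2.2(c) then gives
$$T(u)\le C. \tag{3.2}$$
Put
$$E(R)=\int_{B_R}u^{p+1}.$$

Fix $1/2\le R<R'\le3/2$ and let $d=R'-R$. Choose smooth cutoffs with values in $[0,1]$ such that:

- $\eta=1$ on $B_{R+d/5}$, and $\eta$ is supported in $B_{R+2d/5}$;
- $\widetilde\eta=1$ on $B_{R+3d/5}$, and $\widetilde\eta$ is supported in $B_{R+4d/5}$;
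- their derivatives of order $j$ are bounded by $C_jd^{-j}$.

Let $v=\eta u$. Below, $N$ denotes exponents independent of $u$, $R$ and $R'$.

**Proposition 3.2.** *We have*
$$\limsup_{h\downarrow0}\frac{\langle\mu,\eta v^h\rangle}{h}\le Cd^{-N}\big(E(R')+1\big).$$

*Proof.* We write $Q$ for quantities of the form $Cd^{-N}(E(R')+1)$.

(i) *Localization.* In the double integral of (2.2) for $\widetilde\eta$, the part over $B_{R'}\times B_{R'}$ is at most $Cd^{-2}\int_{B_{R'}}u^2$. The rest is at most $Cd^{-n-2s}T(u)^2$. The same holds for $\eta$. Using the equation and (3.2), we get
$$\|\widetilde\eta u\|_{H^s}^2+\|v\|_{H^s}^2\le Q .$$
In $H^{-s}(\mathbb R^n)$,
$$Lv=g-\eta\mu,\qquad g=\eta u^p+S,\qquad S=[L,\eta](\widetilde\eta u)+\eta\,\big(J*((1-\widetilde\eta)u)\big). \tag{3.3}$$

We claim that $\|S\|^2_{H^{1-s}}\le Q$. The second term of $S$ is compactly supported and has Lipschitz norm at most $Cd^{-N}$, by (3.2).

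For the first term, the symbol of $L$ is $\psi(\xi)=c_s\int_{S^{n-1}}|\xi\cdot\sigma|^{2s}a(\sigma)\,d\sigma$. It satisfies $\psi(\xi)\asymp|\xi|^{2s}$ and $|\nabla\psi(\xi)|\le C|\xi|^{2s-1}$. Writing $\langle\xi\rangle=1+|\xi|$, we deduce
$$|\psi(\xi)-\psi(\xi')|\le C\langle\xi-\xi'\rangle^2\langle\xi'\rangle^{2s-1}.$$
Indeed, use the gradient bound when $|\xi'|\ge\max(1,2|\xi-\xi'|)$, and the size bound otherwise. The Fourier transform of $[L,\eta]w$ is a constant times
$$\int(\psi(\xi)-\psi(\xi'))\,\widehat\eta(\xi-\xi')\,\widehat w(\xi')\,d\xi'.$$
Young's inequality now gives
$$\|[L,\eta]w\|_{H^{1-s}}\le C\|\langle\cdot\rangle^3\widehat\eta\|_{L^1}\|w\|_{H^s}\le Cd^{-N}\|w\|_{H^s},$$
which proves the claim. Since $\|v^{\pm h}-v\|_{H^{s-1}}\le Ch\|v\|_{H^s}$, we obtain
$$\Big|\int S\,(v^{\pm h}-v)\Big|\le hQ. \tag{3.4}$$

(ii) *Translation into $\Omega$.* Let $Z=v-v^{-h}$. This function belongs to $H_0(\Omega)$. Since $\mathcal E(v^{-h})=\mathcal E(v)$, (2.1) and (3.3) give
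$$\tfrac12\mathcal E(Z)=\mathcal E(v,Z)=\int gZ. \tag{3.5}$$
Let $F(t)=t^{p+1}/(p+1)$. In this step, $C_u$ denotes constants that may depend on $u$ and $d$, but not on $h$. We have
$$\eta u^pZ=\eta(\eta-\eta^{-h})u^{p+1}+\eta\eta^{-h}u^p(u-u^{-h}).$$
Since $u$ is locally bounded, Taylor's formula gives, on the support of $\eta$,
$$u^p(u-u^{-h})\le F(u)-F(u^{-h})+C_u(u-u^{-h})^2 .$$
Also $\eta\eta^{-h}(u-u^{-h})^2\le 2Z^2+C_uh^2$. A change of variables shows that, for small $h$,
$$\int\eta\eta^{-h}\big(F(u)-F(u^{-h})\big)=\int\eta(\eta^{-h}-\eta^h)F(u)\le hQ .$$
Together with (3.4), these estimates give
$$\int gZ\le hQ+C_u\big(\|Z\|_{L^2}^2+h^2\big).$$
Splitting frequencies at $|\xi|=t$, we have
$$\|Z\|_{L^2}^2\le Ct^{-2s}\mathcal E(Z)+t^2h^2\|v\|_{L^2}^2 .$$
Choose $t$ large in terms of $C_u$, and absorb the first term using (3.5). The result is
$$\int g\,(v-v^{-h})\le hQ+C_uh^2. \tag{3.6}$$

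(iii) *Translation out of $\Omega$.* By convexity, $u^p(u^h-u)\le F(u^h)-F(u)$. The same change of variables and (3.4) give
$$\int g\,(v^h-v)\le hQ. \tag{3.7}$$
Finally, $\mathcal E(v,v^h-v^{-h})=0$ by symmetry and translation invariance, and $\langle\mu,\eta v^{-h}\rangle=0$ by (2.1). Testing (3.3) with $v^h-v^{-h}$ therefore yields
$$\langle\mu,\eta v^h\rangle=\int g\,(v^h-v^{-h}).$$
Add (3.6) and (3.7), divide by $h$, and let $h\downarrow0$. ∎

We now compute the contribution of one concentration point. Fix
$$A=2^{\theta p}+1+2^\theta\int_{\mathbb R^n}(1+|x|)^{-n-2s}\,dx,$$
and let $r_0$ and $k$ be the corresponding constants of Lemmas 2.3 and 2.5.

**Proposition 3.3.** *Suppose that $B(y,k\rho)\subset B_2$ and that $\rho^\theta u(y+\rho\,\cdot)$ satisfies (2.3). For every $0<h<\rho$ there is $W\in H^s$, supported in $B(y,k\rho)$, such that*
$$0\le W\le u^h,\qquad \langle\mu,W\rangle\ge c\,h\,\rho^{-\alpha}\rho^{1/\gamma-2}.$$

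*Proof.* Write $\Phi=\Phi_\Omega$ and $\omega=\omega(\rho)$. By the last expression in (2.6), $\Phi(x,r)$ is non-decreasing in $x_n$. By the same expression and (3.1),
$$\Phi(x-\rho e_n,r)\le\Phi(\tilde x,\tilde r)\quad\text{if }|x-\tilde x|+|r-\tilde r|\le\omega. \tag{3.8}$$

By Lemma 2.5, there are two points of the convex set $(y,0)+\rho\Gamma_k$ at which the values of $\Phi$ differ by at least $1/k$. Divide the segment between them into at most $C\rho/\omega$ steps of the size allowed in (3.8). Across one step, $\Phi$ drops by at least $c\omega/\rho$. If $(x,r)$ is the higher end of that step, then (3.8) gives
$$\Phi(x,r)-\Phi(x-\rho e_n,r)\ge c\,\omega/\rho .$$
Now descend from $x$ in $\lceil\rho/h\rceil$ vertical steps of length $h$. By monotonicity, there is $\bar x$ with $|\bar x-x|\le2\rho$ such that
$$\Phi(\bar x+he_n,r)-\Phi(\bar x,r)\ge c\,h\,\omega/\rho^2 .$$
Put
$$U'=\Omega\cap B(\bar x,r),\qquad U=(\Omega-he_n)\cap B(\bar x,r).$$
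Then $U'\subset U$, and $U+he_n=\Omega\cap B(\bar x+he_n,r)$. Since $r\ge\rho/k$,
$$\mathcal T(U)-\mathcal T(U')\ge c\,h\,\rho^{n+2s}\rho^{1/\gamma-2}.$$

The balls of radius $4r$ about $\bar x$ and $\bar x+he_n$ lie in $B(y,k\rho)$. Since $r\le r_0\rho$, Lemma 2.3(a) shows that Lemma 3.1 applies at both centers with $m=c\rho^{-\theta-2s}$. At $\bar x+he_n$ it gives $u^h\ge mw_U$. At $\bar x$ it gives
$$\langle\mu,mw_U\rangle\ge m^2\big(\mathcal T(U)-\mathcal T(U')\big)\ge c\,h\,\rho^{n-2s-2\theta}\rho^{1/\gamma-2}.$$
Take $W=mw_U$. ∎

### 3.2. Proofs of the main results

*Proof of Theorem 1.4.* Let $\Lambda\ge k$ be a constant to be fixed in step (ii). With $R,R',d$ as above, let $0<\rho_0\le d/(30\Lambda)$. For $x\in\overline B_{3/2}$, define
$$\rho(x)=\sup\Big\{0<t\le1/4:\ \sup_{B(x,t)}u\le t^{-\theta}\Big\}.$$
This function is $1$-Lipschitz. It has a positive lower bound, since $u$ is bounded on $B_{7/4}$. Moreover $u\le\rho^{-\theta}$ a.e., and
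$$\sup_{B(x,2\rho(x))}u\ge(2\rho(x))^{-\theta}\quad\text{if }\rho(x)\le\rho_0. \tag{3.9}$$

(i) *Selection of peaks.* Call $y$ a *peak* if $\rho\ge\rho(y)/2$ on $B(y,\Lambda\rho(y))$.

Start from $x\in B_R$ with $\rho(x)\le\rho_0$. If the current point is not a peak, move within the corresponding ball to a point where $\rho$ is less than half as large. The process stops because $\rho$ has a positive lower bound. It ends at a peak $y$ with
$$\rho(y)\le\rho(x),\qquad|x-y|\le2\Lambda\rho(x).$$
All the balls involved lie in $B_{R+d/10}$.

Among the peaks obtained in this way, choose $y_1,y_2,\dots$ with disjoint balls $B(y_i,\Lambda\rho_i)$, where $\rho_i=\rho(y_i)$. At each stage, take a peak whose value of $\rho$ is at most twice the infimum over those still available. This ends after finitely many steps.

For $x$ and $y$ as above, the first selected ball that meets $B(y,\Lambda\rho(y))$ has $\rho_i\le2\rho(y)$. Hence
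$$\rho(x)\ge\max\Big(\frac{\rho_i}2,\ \frac{|x-y_i|}{5\Lambda}\Big).$$
Since $u^{p+1}\le\rho^{-n-\alpha}$ and $\alpha>0$, integration gives
$$E(R)\le C\rho_0^{-n-\alpha}+C_1\Lambda^n\sum_i\rho_i^{-\alpha}, \tag{3.10}$$
with $C_1$ independent of $\Lambda$.

Call the index $i$ *good* if
$$\rho_i^{2s+\theta}\int_{|x-y_i|>\Lambda\rho_i}\frac{u(x)\,dx}{|x-y_i|^{n+2s}}\le1, \tag{3.11}$$
and *bad* otherwise.

(ii) *Bad peaks.* By (3.2), the region outside $B_{R'}$ contributes at most $C_2\rho_0^{2s+\theta}d^{-n-2s}$ to the left side of (3.11). We require
$$C_2\rho_0^{2s+\theta}d^{-n-2s}\le1/2. \tag{3.12}$$
Let $u^*$ be the Hardy–Littlewood maximal function of $u1_{B_{R'}}$. Summing over dyadic annuli, we see that the region inside $B_{R'}$ contributes at most
$$C\Lambda^{-2s}\rho_i^\theta\inf_{B(y_i,\Lambda\rho_i)}u^* .$$
For a bad index, it follows that $u^*\ge c\Lambda^{2s}\rho_i^{-\theta}$ on $B(y_i,\Lambda\rho_i)$. These balls are disjoint, so the maximal theorem in $L^{p+1}$ gives
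$$\Lambda^n\sum_{i\ \rm bad}\rho_i^{-\alpha}\le C_3\Lambda^{-2s(p+1)}E(R'), \tag{3.13}$$
with $C_3$ independent of $\Lambda$. We now fix $\Lambda\ge k$ so that $C_1C_3\Lambda^{-2s(p+1)}\le1/4$.

(iii) *Good peaks.* For a good index, $\rho_i^\theta u(y_i+\rho_i\,\cdot)$ is at most $2^\theta$ on $B_\Lambda$. By (3.9), (3.11) and the choice of $A$, it satisfies (2.3).

For small $h$, let $W_i$ be given by Proposition 3.3. These functions have disjoint supports, on which $\eta=\eta^h=1$. Hence $\eta v^h\ge\sum_iW_i$, and (2.1) gives
$$\langle\mu,\eta v^h\rangle\ge c\,h\sum_{i\ \rm good}\rho_i^{-\alpha}\rho_i^{1/\gamma-2}.$$
Since $\gamma>1/2$ and $\rho_i\le\rho_0$, Proposition 3.2 yields
$$\sum_{i\ \rm good}\rho_i^{-\alpha}\le C\rho_0^{\,2-1/\gamma}d^{-N}\big(E(R')+1\big). \tag{3.14}$$

(iv) *Absorption.* Choose $\rho_0=c\,d^{N_1}$, with $c$ small and $N_1$ large. We can arrange that $\rho_0\le d/(30\Lambda)$, that (3.12) holds, and that $C_1\Lambda^n$ times the right side of (3.14) is at most $\frac14(E(R')+1)$. Then (3.10), (3.13) and (3.14) give
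$$E(R)\le\tfrac12E(R')+C(R'-R)^{-N_2}\qquad\text{for }\tfrac12\le R<R'\le\tfrac32 .$$
Iterate along $R_j=\frac32-\frac12\tau^j$, where $\tau\in(0,1)$ and $\tau^{N_2}>1/2$. Since $E(3/2)<\infty$, we obtain
$$E(1)\le C\sum_{j\ge0}(2\tau^{N_2})^{-j}\le C .$$

Finally, apply the construction with $R=1/2$ and $R'=1$, so that $\rho_0$ is a fixed constant. Every selected peak satisfies $\rho_i^{-\alpha}\le CE(1)$. For bad peaks this is (3.13). For good peaks it follows from Hölder's inequality and Lemma 2.3(a), which gives $\int_{B(y_i,4\rho_i)}u\ge c_0\rho_i^{n-\theta}$.

Thus $\rho_i\ge c$ for all $i$. By step (i), $\rho\ge\min(\rho_0,c/2)$ on $B_{1/2}$. Since $u\le\rho^{-\theta}$, the theorem follows. ∎

*Proof of Corollary 1.5.* After a translation, $0\in\overline\Omega$. Definition 1.2 implies $|\varphi(x')-\varphi(y')|\le2M|x'-y'|$ when $|x'-y'|\ge1$. It follows that $R^{-1}\Omega$ is a $(\gamma,2M)$-epigraph for every $R\ge1$. Theorem 1.4, applied to $R^\theta u(R\,\cdot)$, gives $u\le CR^{-\theta}$ in $B_{R/2}$. Let $R\to\infty$. ∎

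*Proof of Corollary 1.6.* Rotations preserve the class of kernels and condition $\mathbf{(L)}_p$.

(a) Each point of $\overline D$ is the center of a ball in which $D$ agrees with a rotated epigraph. At interior points, take an epigraph containing the ball. Apply Theorem 1.4 after scaling, and use compactness of $\overline D$.

(b) We follow the blow-up argument of [17]. Suppose that $u_j$ are solutions with $\lambda_j$ bounded and $\|u_j\|_\infty=\rho_j^{-\theta}\to\infty$. Choose Lebesgue points $x_j\in D$ with $u_j(x_j)\ge\rho_j^{-\theta}/2$, and put
$$v_j=\rho_j^\theta u_j(x_j+\rho_j\,\cdot),\qquad D_j=\rho_j^{-1}(D-x_j).$$
We may assume that $x_j\to x_*\in\overline D$. Let $\beta=\lim_{t\to\infty}f(x_*,t)/t^p>0$. Then $0\le v_j\le1$ on $\mathbb R^n$, and
$$Lv_j=\beta v_j^p+o(1)\quad\text{in }D_j,$$
with an error that tends to zero locally uniformly.

Along a subsequence, either $D_j$ exhausts $\mathbb R^n$, or the graphs describing $\partial D_j$ in a fixed chart converge locally uniformly, by the Arzelà–Ascoli theorem. So the limit set $\Omega$ is $\mathbb R^n$ or a rotated Lipschitz epigraph.

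By Lemma 2.3(b) and Remark 2.4, a subsequence of $v_j$ converges to a bounded nonzero solution $v$ of $Lv=\beta v^p$ in $(\Omega,\mathbb R^n)$. Then $\beta^{1/(p-1)}v$ contradicts $\mathbf{(L)}_p$ in the first case and Corollary 1.5 in the second. ∎

## 4. Examples

**Example 4.1** (Lipschitz graphs without tangent cones). Let $\varphi(x')=M|x'|\sin\log|x'|$, with $M>0$ arbitrary. Its blow-ups at the origin are $M|x'|\sin(\log|x'|+t)$, and none of their epigraphs is a cone. By Corollary 1.7, the equation $(-\Delta)^su=u^p$ has no positive Dirichlet solution above this graph when $1<p<p_S$. The a priori bound holds in every bounded Lipschitz domain with such a boundary point.

**Example 4.2** (Nowhere differentiable boundaries). For $1/2<\gamma<1$, the Weierstrass function $\varphi(x')=\sum_{j\ge0}2^{-j\gamma}\cos(2^jx_1)$ is $\gamma$-Hölder and nowhere differentiable. The same Liouville theorem holds above its graph.

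**Example 4.3** (Anisotropic stable operators). Let $a$ be any positive, even, Lipschitz function on the sphere, and let $1<p<n/(n-2s)$. Then $n-2s-\theta<0$, so Lemma 2.2(c) with $r\to\infty$ gives $\mathbf{(L)}_p$. Theorem 1.4 and Corollaries 1.5 and 1.6 therefore hold unconditionally in this range. The operator need not be invariant under any reflection in a hyperplane.
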